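\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newenvironment{pf}{\par\noindent\textbf{Proof.} }{\hfill$\square$\par\medskip}

\title{Stability of Inverse Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the weak inverse mean curvature flow of Huisken and Ilmanen is stable under perturbations of the metric that are small only in $C^0$. If a smooth metric is changed by $\eps$, then the arrival time changes locally uniformly by $O(\eps^{1/2})$. This holds in every dimension, through jumps and singularities, and the exponent is optimal. We also show that the flow is well posed for complete continuous metrics with a Euclidean isoperimetric inequality, and that Moser's $p$-harmonic approximations converge at the rate $(p-1)^{1/2}$.
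\end{abstract}

\section{Introduction}

In the classical inverse mean curvature flow, a hypersurface moves outward with speed equal to the reciprocal of its mean curvature. Star-shaped mean convex hypersurfaces of Euclidean space stay smooth for all time \cite{Ge,Ur}, but in general the classical flow breaks down. Huisken and Ilmanen \cite{HI} introduced a weak flow, in which the hypersurface may jump, and used it to prove the Riemannian Penrose inequality.

Two later developments make it important to know how stable the weak flow is. The first is its approximation by $p$-harmonic functions \cite{Mo,KN,MRS,BPP} and by numerical schemes \cite{FNP}. The second is the study of scalar curvature and mass for metrics that are merely continuous \cite{Gr,Hu}. There one works with the flows of smooth approximating metrics, whose curvature is not under control; see \cite{AFNP,FGP}.

Let $(M,g)$ be a connected noncompact Riemannian manifold of dimension $n\ge2$, without boundary. Fix a nonempty precompact open set $\Omega$ with smooth boundary, and put $N=M\setminus\overline\Omega$. The arrival time $u$ of the hypersurfaces issuing from $\partial\Omega$ formally solves
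\begin{equation}\label{PDE}
\Div\Big(\frac{\nabla u}{|\nabla u|}\Big)=|\nabla u|\ \text{ in }N,\qquad u=0\ \text{ on }\overline\Omega .
\end{equation}
For smooth $g$, a proper locally Lipschitz function $u\colon M\to[0,\infty)$ vanishing on $\overline\Omega$ is called a \emph{flow} of $g$ if
\begin{equation}\label{weak}
\int_N\big(|\nabla(u+\varphi)|-|\nabla u|+\varphi|\nabla u|\big)\ge0
\end{equation}
for all Lipschitz $\varphi$ with compact support in $N$. This is the weak solution of \cite{HI}, extended by zero to $\Omega$.

Equation \eqref{PDE} degenerates in the direction of $\nabla u$. It is singular in the jump regions, where $\nabla u$ vanishes, and an arbitrarily small change of the data can trigger a jump of large volume. The two basic convergence theorems are the following.

\begin{theorem}[\cite{HI}]\label{thmHI}
Let $g$ be smooth and complete, and suppose that \eqref{PDE} has a proper locally Lipschitz weak subsolution outside a compact set. Then $g$ has a unique flow. It is a locally uniform limit, as $\kappa\to0$, of solutions of
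\begin{equation}\label{reg}
\Div\Big(\frac{\nabla u_\kappa}{\sqrt{|\nabla u_\kappa|^2+\kappa^2}}\Big)=\sqrt{|\nabla u_\kappa|^2+\kappa^2}
\end{equation}
on bounded domains that exhaust $N$.
\end{theorem}

\begin{theorem}[\cite{Mo}]\label{thmMo}
Let $M=\R^n$, let $1<p<n$, and let $\phi_p$ be the $p$-capacitary potential of $\Omega$. Then $w_p=(1-p)\log\phi_p$ solves
\begin{equation}\label{pLap}
\Div(|\nabla w_p|^{p-2}\nabla w_p)=|\nabla w_p|^p\quad\text{in }N,
\end{equation}
and converges locally uniformly to the flow as $p\to1$.
\end{theorem}

Theorem \ref{thmMo} was extended to manifolds in \cite{KN,MRS}, and strong convergence of the gradients was proved in \cite{BPP}. These results rest on compactness and give no rate. The compactness theorem of \cite{HI} also gives qualitative dependence on the metric, but it needs uniform gradient bounds, which involve the curvature. This leaves the question of whether the flow is controlled quantitatively by the distance
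\[
\dd(g,\tilde g)=\inf\{\eps>0:\ e^{-\eps}g\le\tilde g\le e^{\eps}g\},
\]
and with what modulus. We know of no earlier estimate of this kind, and of no rate in Theorems \ref{thmHI} and \ref{thmMo} for general weak flows.

We answer the question as follows. Write $u^T=\min(u,T)$. If $g$ is smooth and $u,\tilde u$ are the flows of $g,\tilde g$, then
\begin{equation}\label{mainest}
\|u^T-\tilde u^T\|_{L^\infty(M)}\le C\,\dd(g,\tilde g)^{1/2},
\end{equation}
where $C$ does not depend on $\tilde g$. The exponent cannot be improved (Theorems \ref{main} and \ref{sharp}). The same method has two further consequences.
\begin{itemize}
\item Every complete continuous metric with a Euclidean isoperimetric inequality has a unique continuous $BV$ flow, which depends continuously on the metric (Theorem \ref{C0}). Low regularity flows for continuous metrics are also considered in \cite{FGP}; our contribution concerns continuity, uniqueness and stability.
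\item The errors in Theorems \ref{thmMo} and \ref{thmHI} are $O((p-1)^{1/2})$ and $O(\kappa^{1/3})$, respectively (Theorem \ref{rates}).
\end{itemize}

The strategy comes from the work of Lopez and Moradifam \cite{LM} on current density impedance imaging. They compare two weighted least gradient problems by testing the divergence free current of each against the minimizer of the other. This bounds the squared angle between the gradients. They then integrate along the level sets of one minimizer. The method is relevant here because a flow has least gradient for the weight $e^{-u}$, with current $e^{-u}\nabla u/|\nabla u|$.

Two obstacles have to be overcome: the weight is itself unknown, and the level sets are closed, so they carry no boundary data. Both are removed by an identity with a convex entropy, in the spirit of Kruzhkov \cite{Kr}, which shows that $\tilde u-u$ obeys parabolic energy estimates. We integrate along the level sets by the Michael--Simon inequality and conclude by De Giorgi's iteration.

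Section 2 contains the estimate for the angle. Section 3 deduces an $L^q$ estimate that uses no derivative of either metric, and Section 4 applies the same bounds to continuous metrics. In Section 5 we prove \eqref{mainest}, its optimality, and the two rates.

\section{Stability of the evolving hypersurfaces}

Fix $T\ge1$. Unless stated otherwise, the constants $C$ in this section depend only on $T$. Integrals are taken with respect to the Riemannian volume, and divergences are distributional. If $U$ is open and precompact, and $z$ and $\Div z$ are bounded on $U$, then
\begin{equation}\label{ibp}
\int_U(z\cdot\nabla\varphi+\varphi\Div z)=0
\end{equation}
for every Lipschitz $\varphi$ that vanishes outside $U$. To see this, use $(\varphi_\pm-s)_+$ and let $s\downarrow0$.

The description of flows by a vector field is well known; see for instance \cite{MSe}. The fact that flows may be truncated goes back to \cite{HI}.

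\begin{lemma}\label{calib}
Let $u$ be a flow of a smooth metric. There is a vector field $z$ on $N$ with
\begin{equation}\label{exact}
|z|\le1,\qquad \Div z=z\cdot\nabla u=|\nabla u| .
\end{equation}
The current $J=e^{-u}z$ is divergence free. The pair $u^T$, $z^T=e^{-(u-T)_+}z$ also satisfies \eqref{exact}, and
\begin{equation}\label{TV}
\int_M|\nabla u^T|\le Te^T\,\cH^{n-1}(\partial\Omega).
\end{equation}
\end{lemma}

\begin{pf}
Put $\nu=\nabla u/|\nabla u|$ where $\nabla u\ne0$. On integrable vector fields define the sublinear functional
\[
\mathcal P(\xi)=\int_{N\cap\{\nabla u\ne0\}}\nu\cdot\xi+\int_{N\cap\{\nabla u=0\}}|\xi| .
\]
Differentiating \eqref{weak} gives $-\int\varphi|\nabla u|\le\mathcal P(\nabla\varphi)$ for $\varphi\in C_c^\infty(N)$. By the Hahn--Banach theorem there is a bounded $z$ with $\int z\cdot\nabla\varphi=-\int\varphi|\nabla u|$ for all such $\varphi$, and with $\int z\cdot\xi\le\mathcal P(\xi)$ for all $\xi$. The inequality forces $|z|\le1$, and $z=\nu$ where $\nabla u\neq0$. This proves \eqref{exact}.

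The claims about $J$ and $z^T$ follow from the product rule. For \eqref{TV}, test $\Div J=0$ with $(T-u^T)\min(1,\dist(\cdot,\Omega)/s)$ and let $s\downarrow0$.
\end{pf}

The next definition covers all the perturbations that we consider. Put $\sigma=1/(2n)$ and fix a compact set $K\subset M$. This set will be empty in all applications except Theorem \ref{rates}.

\begin{definition}\label{dflow}
Let $U$ be open and precompact, and let $0<\delta\le1$. A $\delta$-flow on $U$ consists of a locally Lipschitz function $w\colon M\to[-1,T]$ and a vector field $z$ on $U$ with bounded divergence, such that, almost everywhere in $U$, $|z|\le1+\delta^2$ and
\[
\big|z\cdot\nabla w-|\nabla w|\big|+\big|\Div z-|\nabla w|\big|
\le\delta^2\Big(|\nabla w|+(|\nabla w|^{1-\sigma}+\delta)\mathbf 1_K\Big).
\]
\end{definition}

\begin{lemma}\label{change}
Suppose that $\dd(g,\tilde g)\le\eps$ and $\delta:=2\sqrt{(n+1)\eps}\in(0,1]$. Let $w\colon M\to[0,T]$ be locally Lipschitz, and let $(w,\tilde z)$ satisfy \eqref{exact} on $U$ for the metric $\tilde g$. Put $z=\rho\tilde z$, where $\rho=dV_{\tilde g}/dV_g$. Then $(w,z)$ is a $\delta$-flow on $U$ for $g$, with $K=\emptyset$.
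\end{lemma}

\begin{pf}
We have $|z|_g\le e^{(n+1)\eps/2}$ and $\Div_gz=dw(z)=\rho|dw|_{\tilde g}$. The last quantity differs from $|dw|_g$ by a factor between $e^{-(n+1)\eps/2}$ and $e^{(n+1)\eps/2}$.
\end{pf}

For the rest of the section, $(w_1,z_1)$ and $(w_2,z_2)$ are $\delta$-flows on $U$ with
\begin{equation}\label{order}
v:=w_1-w_2\le0\quad\text{outside }U .
\end{equation}
Write
\[
a_i=|\nabla w_i|,\qquad m=a_1+a_2+(a_1^{1-\sigma}+a_2^{1-\sigma}+\delta)\mathbf 1_K .
\]
For $k\ge0$ put $A_k=\{v>k\}\subset U$ and
\[
X(k)=\int_{A_k}(a_1+a_2),\qquad Y(k)=\int_{A_k}m,\qquad Z(k)=|A_k\cap K| .
\]
The set $A_k$ is empty for $k\ge T+1$. The angle between the two gradients is measured by
\[
E_1=a_1-z_2\cdot\nabla w_1,\qquad E_2=a_2-z_1\cdot\nabla w_2 .
\]
Both quantities are at least $-\delta^2m$.

\begin{lemma}\label{energy}
For $i=1,2$ and $k\ge0$,
\[
X(k)\le C\int_{A_k}a_i+C\delta^2Y(k).
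\]
\end{lemma}

\begin{pf}
Let $\{i,j\}=\{1,2\}$. Apply \eqref{ibp} to $z_j$ and $\varphi=e^{-w_j}(v-k)_+$. This gives
\[
\Big|\int_{A_k}e^{-w_j}z_j\cdot\nabla(w_j-w_i)\Big|
=\Big|\int\varphi\,(z_j\cdot\nabla w_j-\Div z_j)\Big|\le C\delta^2Y(k).
\]
Since $z_j\cdot\nabla(w_j-w_i)\ge a_j-a_i-2\delta^2m$ and $e^{-T}\le e^{-w_j}\le e$, the claim follows.
\end{pf}

The following identity, exact up to terms of order $\delta^2$, is the main computation of the paper.

\begin{lemma}\label{identity}
Let $\{i,j\}=\{1,2\}$ and $s=(-1)^i$. Let $\chi$ be continuous and piecewise $C^1$. Let $F$ be $C^1$ and piecewise $C^2$, with $F=0$ on $(-\infty,0]$. Evaluate $\chi,\chi'$ at $w_i$ and $F,F',F''$ at $v$. Then
\begin{multline}\label{id}
\Big|\int\Big[\chi F''(E_1+E_2)+sF'(\chi E_j-\chi'E_i)-(\chi+\chi')Fa_i\Big]\Big|\\
\le C\delta^2\int\Big[|\chi F''|+(|\chi|+|\chi'|)(|F|+|F'|)\Big]m .
\end{multline}
\end{lemma}

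\begin{pf}
The following equalities hold up to errors of size $C\delta^2m$:
\begin{gather*}
z_i\cdot\nabla w_i=a_i,\qquad \Div z_i=a_i,\qquad z_i\cdot\nabla v=a_1-a_2-sE_j,\\
(z_1-z_2)\cdot\nabla v=E_1+E_2,\qquad (z_1-z_2)\cdot\nabla w_i=-sE_i,\\
\Div(z_1-z_2)=a_1-a_2 .
\end{gather*}
By \eqref{order}, $\chi F$ and $\chi F'$ vanish outside $U$. Apply \eqref{ibp} to $z_i$ with $\varphi=\chi F$, and to $z_1-z_2$ with $\varphi=\chi F'$. It follows that the two integrals
\begin{gather*}
\int\Big[\chi F'(a_1-a_2-sE_j)+(\chi+\chi')Fa_i\Big],\\
\int\Big[\chi F''(E_1+E_2)-s\chi'F'E_i+\chi F'(a_1-a_2)\Big]
\end{gather*}
are bounded in absolute value by the right side of \eqref{id}. Subtract the first from the second. The term $\chi F'(a_1-a_2)$ cancels, and we obtain \eqref{id}.
\end{pf}

\begin{theorem}\label{angle}
For all $k\ge0$,
\begin{equation}\label{cacc}
\int_{A_k}\big(|E_1|+|E_2|+(v-k)^2a_2\big)\le C\delta^2Y(k).
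\end{equation}
Moreover, for $i=1,2$ and every interval $I$ of length $\eta>0$,
\begin{equation}\label{window}
\int_{A_{k+\eta}\cap\{w_i\in I\}}a_i\le\frac{C\delta^2}{\eta}\,Y(k).
\end{equation}
\end{theorem}

\begin{pf}
Put $V=(v-k)_+$. Lemma \ref{identity} with $i=2$, $\chi(t)=e^{-2t}$ and $F(y)=\frac12(y-k)_+^2$ gives
\[
\int_{A_k}e^{-2w_2}\Big[(1+V)E_1+(1+2V)E_2+\tfrac12V^2a_2\Big]\le C\delta^2Y(k).
\]
Since $E_i\ge|E_i|-2\delta^2m$ and $V\le T+1$, this proves \eqref{cacc}.

For \eqref{window} we may assume $\eta\le T+1$. Let $\zeta$ be the continuous function that equals $1$ to the left of $I$, equals $0$ to the right of $I$, and is affine on $I$. Take
\[
\chi(t)=e^{-t}\zeta(t),\qquad F(y)=\int_0^{(y-k)_+}\min(r,\eta)\,dr .
\]
On the ranges of $w_i$ and $v$ we have $|\chi|+|F''|\le C$, $|\chi'|\le C/\eta$ and $|F|+|F'|\le C\eta$. Hence the coefficients of $E_1$, $E_2$ and $m$ in \eqref{id} are bounded by $C$, and they vanish outside $A_k$. By \eqref{cacc},
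\[
\int-(\chi+\chi')Fa_i\le C\delta^2Y(k).
\]
Here $-(\chi+\chi')=\eta^{-1}e^{-w_i}\mathbf 1_{\{w_i\in I\}}$. Since $F\ge0$ everywhere and $F\ge\eta^2/2$ on $A_{k+\eta}$, we obtain \eqref{window}.
\end{pf}

\begin{remark}
The bound for $E_1$ and $E_2$ is the analogue of the angle estimate in \cite{LM}. The term $(v-k)^2a_2$ is an additional gain, which comes from the dependence of the weight on the solution. For a prescribed weight, even of class $C^{1,\alpha}$, functions of least gradient need not be unique \cite{JMN}.
\end{remark}

\section{$L^q$ stability of the flow}

When $K$ is empty, Theorem \ref{angle} can be iterated without any information on the geometry of the level sets.

\begin{lemma}\label{decay}
In the setting of \eqref{order}, let $K=\emptyset$. Then there is $C=C(T)$ such that
\[
X(k)\le2X(0)\,e^{-k/(C\delta)}\qquad\text{for all }k\ge0 .
\]
\end{lemma}

\begin{pf}
Here $Y=X$. For $\eta\le T+1$, Lemma \ref{energy} and \eqref{cacc} give
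\[
X(k+\eta)\le C\int_{A_{k+\eta}}a_2+C\delta^2X(k)\le C\delta^2\eta^{-2}X(k).
\]
For larger $\eta$ the left side is zero. If $\eta$ is a large fixed multiple of $\delta$, then $X(k+\eta)\le X(k)/2$ for all $k$.
\end{pf}

For each compact $Q\subset M$ there is a constant $S$ such that
\begin{equation}\label{sob}
\|\varphi\|_{L^{n/(n-1)}(Q)}\le S\int_M|\nabla\varphi|
\end{equation}
for all locally Lipschitz $\varphi$ vanishing on $\Omega$. This is the Sobolev--Poincar\'e inequality on a connected smooth precompact domain containing $Q\cup\Omega$. The constant can be chosen uniformly on $\dd$-bounded sets of metrics.

\begin{theorem}\label{Lq}
Fix a continuous metric $g_0$, a compact set $Q$, and numbers $T\ge1$ and $1\le q<\infty$. Let $g,\tilde g$ be smooth metrics at distance less than $1$ from $g_0$, with flows $u,\tilde u$. If $\dd(g,\tilde g)\le\eps$ with $0<\eps\le1/2$, then
\[
\|u^T-\tilde u^T\|_{L^q(Q)}\le C\eps^{1/2}\log(1/\eps),
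\]
where $C=C(M,g_0,\Omega,Q,T,q)$ is independent of $g$ and $\tilde g$.
\end{theorem}

\begin{pf}
We may assume that $\eps$ is small. By Lemmas \ref{calib} and \ref{change}, $u^T$ and $\tilde u^T$ are $\delta$-flows for $g$, with $\delta=2\sqrt{(n+1)\eps}$ and $K=\emptyset$, on
\begin{equation}\label{U}
U=N\cap\big(\{u<T\}\cup\{\tilde u<T\}\big).
\end{equation}
They agree outside $U$. Take them as $w_1,w_2$ in either order. By \eqref{TV}, $X(0)\le C$. Since $v\le T$, inequality \eqref{sob} and Lemma \ref{decay} give
\[
\int_Q(v-k)_+^q\le CX(k)\le Ce^{-k/(C\delta)} .
\]
It remains to take for $k$ a large multiple of $\delta\log(1/\eps)$.
\end{pf}

\section{Stability for continuous metrics}

Let $\cG$ be the class of complete continuous metrics on $M$ that satisfy a Euclidean isoperimetric inequality. Equivalently,
\begin{equation}\label{iso}
\|\varphi\|_{L^{n/(n-1)}(M)}\le c_g\int_M|\nabla\varphi|
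\end{equation}
for all compactly supported Lipschitz $\varphi$. For example, $\cG$ contains every continuous metric on $\R^n$ that is uniformly equivalent to the Euclidean one. A continuous metric at finite distance from an element of $\cG$ is again in $\cG$. A partition of unity shows that smooth metrics are $\dd$-dense in $\cG$.

We use the following consequence of the existence theorem of Xu \cite{Xu}: \emph{every smooth metric in $\cG$ has a flow.}

\begin{definition}\label{BVflow}
Let $g$ be continuous. A $BV$ flow of $g$ is a proper continuous function $u\colon M\to[0,\infty)$, vanishing on $\overline\Omega$ and belonging to $BV_{loc}(N)$, for which there is a vector field $z$ with
\[
|z|\le1,\qquad \Div z=|Du|,\qquad \Div(e^{-u}z)=0\qquad\text{in }N .
\]
\end{definition}

By Lemma \ref{calib}, the flow of a smooth metric is a $BV$ flow.

We recall the pairing of Anzellotti \cite{An}. Let $z$ be bounded with $\Div z$ a Radon measure, and let $f$ be continuous and locally $BV$. Then $z\cdot Df:=\Div(fz)-f\Div z$ is a measure, and $|z\cdot Df|\le\|z\|_\infty|Df|$. It is the weak limit of $z\cdot\nabla f_l$ whenever the smooth functions $f_l$ converge to $f$ locally uniformly, with gradients bounded in $L^1_{loc}$. Consequently the chain rule holds for $C^1$ functions of several such $f$. In particular, the last equation in Definition \ref{BVflow} says that $\Div z=z\cdot Du$.

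\begin{lemma}\label{unique}
A continuous metric has at most one $BV$ flow.
\end{lemma}

\begin{pf}
Let $u_1,u_2$ be $BV$ flows. For all but countably many $T$ we have $|Du_i|(\{u_i=T\})=0$. For such $T$ the chain rule extends by approximation to the truncations of Lemma \ref{calib}. Thus $w_i=u_i^T$ and the truncated fields $z_i$ satisfy $\Div z_i=z_i\cdot Dw_i=|Dw_i|$.

Put $v=w_1-w_2$ and $F(y)=(y-k)_+^3$ with $k>0$. Then $F(v)$ has compact support in $N$. The proof of Lemma \ref{identity} applies without error terms, with the measures
\[
a_i=|Dw_i|,\qquad E_i=|Dw_i|-z_j\cdot Dw_i\ge0 .
\]
For $i=2$ and $\chi(t)=e^{-2t}$ every term on the left of \eqref{id} is nonnegative. Hence $|Dw_2|(\{v>k\})=0$.

Testing $\Div(e^{-w_1}z_1)=0$ with $F(v)$ now gives $|Dw_1|(\{v>k\})=0$. So $F(v)$ is constant, and therefore zero. Let $k\to0$ and $T\to\infty$, and exchange $u_1$ and $u_2$.
\end{pf}

We shall twice use the standard fact that a nonnegative sequence with $y_{j+1}\le Cb^jy_j^{1+\beta}$, where $b>1$ and $\beta>0$, tends to zero if $y_0\le C^{-1/\beta}b^{-1/\beta^2}$. The first use is in De Giorgi's local bound.

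\begin{lemma}\label{DG}
Let $B_{2r}$ be a ball in a complete manifold satisfying \eqref{iso}. Let $f\ge0$ be Lipschitz on $B_{2r}$, and suppose that
\begin{equation}\label{DGclass}
\int\zeta|\nabla(f-l)_+|\le\Lambda\int(f-l)_+|\nabla\zeta|
\end{equation}
for all $l\ge0$ and all Lipschitz $\zeta\ge0$ compactly supported in $B_{2r}$. Then
\[
\sup_{B_r}f\le C(n,c_g,\Lambda)\,r^{-n}\int_{B_{2r}}f .
\]
\end{lemma}

\begin{pf}
Put $r_j=r(1+2^{-j})$, $l_j=l(1-2^{-j})$ and $y_j=\int_{B_{r_j}}(f-l_j)_+$. Combine \eqref{iso} and \eqref{DGclass} with the inequalities of H\"older and Chebyshev to get
\[
y_{j+1}\le C2^jr^{-1}y_j\,(2^jy_j/l)^{1/n}.
\]
Hence $y_j\to0$ if $l$ is a large multiple of $r^{-n}y_0$.
\end{pf}

For the flow $u$ of a smooth metric, \eqref{DGclass} holds in the following cases.
\begin{itemize}
\item[(a)] For $f=(u^T-c)_\pm$, in balls contained in $N$, with $\Lambda=e^T$. To see this, test $\Div J=0$ with $\zeta(f-l)_+$.
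\item[(b)] For $f=u$ and $f=u^T$, in all balls, with $\Lambda=1$. Here we test $\Div z\ge0$ or $\Div z^T\ge0$ with $\zeta(f-l)_+$, which vanishes on $\overline\Omega$.
\end{itemize}

The gradient estimate is not available for continuous metrics. We replace it by comparing the flow with a slightly displaced copy of itself.

\begin{lemma}\label{equi}
Let $g\in\cG$, and let $g_j\in\cG$ be smooth with $\dd(g_j,g)\to0$ and flows $u_j$. For each sufficiently small $\tau>0$, every point of $M$ has a neighborhood on which, for all large $j$, the oscillation of $u_j^T$ is at most $C(n,T)\,\tau^{1/2}\log(1/\tau)$.
\end{lemma}

\begin{pf}
We may assume that the point $x_0$ is not in $\Omega$. Flows do not change when the metric is multiplied by a constant. After such a rescaling, we can choose coordinates $\{|x|<3e^T\}$ centered at $x_0$ in which $g_j$ is within distance $\tau$ of the Euclidean metric for all large $j$. We arrange that the chart lies in $N$ if $x_0\in N$, and that $\Omega=\{x_n<0\}$ in the chart if $x_0\in\partial\Omega$. Below, balls are coordinate balls and $w=u_j^T$. We put $k=C_1\tau^{1/2}\log(1/\tau)$, with $C_1(n,T)$ large.

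\emph{Case $x_0\in N$.} Fix $\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. For $|h|\le4\tau$ let $\Phi(x)=x+\zeta(x)h$, extended by the identity to $M$. The function $w\circ\Phi$, with the pulled back field, satisfies \eqref{exact} for $\Phi^*g_j$. Also $\dd(\Phi^*g_j,g_j)\le C\tau$. By Lemma \ref{change}, $w$ and $w\circ\Phi$ are $C\tau^{1/2}$-flows on $B_1$ for $g_j$. They agree outside $B_1$.

Testing \eqref{exact} with a cutoff function in $B_2$ gives $\int_{B_1}|\nabla w|\le C$, so $X(0)\le C$. Apply Lemma \ref{decay} in both orders, and then the Poincar\'e inequality. This yields
\[
\int_{B_1}\big(|w\circ\Phi-w|-k\big)_+\le C\tau^{n+1}.
\]
Thus the mean of $|w(x+h)-w(x)|$ over $B_{2\tau}$ is at most $k+C\tau$. Averaging over $h$ shows that the mean oscillation of $w$ on $B_{2\tau}$ is at most $C(k+\tau)$. Lemma \ref{DG} in $\R^n$, together with (a), gives the same bound for the oscillation on $B_\tau$.

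\emph{Case $x_0\in\partial\Omega$.} Consider the truncated Euclidean flow of spheres
\[
b(x)=\min\{T,(n-1)\log_+|x+e_n|\},
\]
extended by $T$ outside the chart. It is a $C\tau^{1/2}$-flow for $g_j$ on $U=N\cap\{|x+e_n|<e^T\}$, and $w\le b$ outside $U$. Take $w_1=w$ and $w_2=b$. For small $\tau$, Lemma \ref{energy} gives $X(0)\le C$. As before,
\[
\int(w-b-k)_+\le C\tau^{n+1}.
\]
Since $b\le C\tau$ on $B_{2\tau}$, Lemma \ref{DG} and (b) give $0\le w\le C(k+\tau)$ on $B_\tau$.
\end{pf}

\begin{theorem}\label{C0}
Every $g\in\cG$ has exactly one $BV$ flow $u$. If $g_j\in\cG$ and $\dd(g_j,g)\to0$, then the $BV$ flows of $g_j$ converge to $u$ locally uniformly. The estimate of Theorem \ref{Lq} remains valid for continuous $g,\tilde g\in\cG$.
\end{theorem}

\begin{pf}
Suppose first that the $g_j$ are smooth. Denote their flows by $u_j$ and the fields of Lemma \ref{calib} by $z_j$.

By Lemma \ref{equi} with $T=1$, there is a neighborhood of $\overline\Omega$ on which $u_j\le1/2$ for large $j$. Every component of $N$ meets this neighborhood. Testing \eqref{exact} with cutoff functions bounds $\nabla u_j$ in $L^1_{loc}(N)$. So $u_j$ is bounded in $L^1_{loc}(M)$ by the Poincar\'e inequality, and in $L^\infty_{loc}(M)$ by Lemma \ref{DG} and (b). Lemma \ref{equi} and the Arzel\`a--Ascoli theorem give a subsequence that converges locally uniformly to a continuous function $u$.

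To see that $u$ is proper, fix $T$. By \eqref{iso} and \eqref{TV},
\[
\int_M(T-u_j)_+\le T\int_M(T+1-u_j)_+^{n/(n-1)}\le C .
\]
Lemma \ref{DG} and (a) give $(T-u_j(x))_+\le C\dist(x,\Omega)^{-n}$, uniformly in $j$. Hence $u\ge T-1$ outside a compact set.

Along a further subsequence, the fields $(dV_{g_j}/dV_g)z_j$ converge weakly-$*$ to a field $z$ with $|z|\le1$. Likewise, the measures $|\nabla u_j|\,dV_{g_j}$ converge in $N$ to a Radon measure $\mu$. Then $\Div z=\mu$ and $\Div(e^{-u}z)=0$. Lower semicontinuity gives $|Du|\le\mu$. Conversely, $\mu=z\cdot Du\le|Du|$. So $u$ is a $BV$ flow.

By Lemma \ref{unique} it is the only one, and the whole sequence converges. The assertions for continuous $g_j$, $g$ and $\tilde g$ follow by approximating each of them with smooth metrics.
\end{pf}

\section{$L^\infty$ stability of the flow}

From now on $g$ is a fixed smooth metric with flow $u$, and constants may depend on $M,g,\Omega,T,K$. Put
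\[
\gamma=\frac1{n-1},\qquad \Sigma_t=\{u=t\},\qquad L=\|\nabla u^T\|_{L^\infty}.
\]
Where $\nabla u\ne0$, let $\nabla^\Sigma\varphi$ denote the part of $\nabla\varphi$ orthogonal to $\nabla u$.

\begin{lemma}\label{MS}
Let $\varphi\ge0$ be locally Lipschitz. For almost every $t\in(0,T)$,
\[
\int_{\Sigma_t}\varphi\,d\cH^{n-1}\le C\,\cH^{n-1}\big(\Sigma_t\cap\{\varphi>0\}\big)^\gamma\int_{\Sigma_t}\big(|\nabla^\Sigma\varphi|+\varphi\big)\,d\cH^{n-1}.
\]
\end{lemma}

\begin{pf}
For almost every $t$, the set $\Sigma_t$ is a multiplicity one rectifiable varifold without boundary, with weak mean curvature $|\nabla u|\le L$; see \cite[Section 1]{HI}. Embed $M$ isometrically in a Euclidean space. Since $\{u\le T\}$ is compact, the mean curvature of $\Sigma_t$ stays uniformly bounded.

For $n\ge3$ and $\varphi\in C^1$, the Sobolev inequality of Allard and Michael--Simon \cite{Al,MS} gives
\[
\|\varphi\|_{L^{(n-1)/(n-2)}(\Sigma_t)}\le C\int_{\Sigma_t}\big(|\nabla^\Sigma\varphi|+\varphi\big)\,d\cH^{n-1}.
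\]
For $n=2$ this holds with the $L^\infty$ norm on the left. Indeed, $\Sigma_t$ then consists of closed $C^{1,1}$ curves of bounded curvature, and their lengths are bounded from below.

The inequality extends to Lipschitz $\varphi$ by mollification, because $\cH^{n-1}$-almost every point of almost every $\Sigma_t$ is a Lebesgue point of $\nabla\varphi$. H\"older's inequality finishes the proof.
\end{pf}

We return to the setting of \eqref{order}, now with $U\subset N$. We assume that one of the two $\delta$-flows is $(u^T,z^T)$, and call the other function $w$. Thus $v=\pm(w-u^T)$. Put
\[
\alpha(t,k)=\cH^{n-1}(\Sigma_t\cap A_k).
\]

\begin{lemma}\label{slice}
Let $k\ge0$ and $\eta>0$. For almost every $t\in(0,T)$,
\[
\alpha(t,k+3\eta)\le C\delta^2\eta^{-2}Y(k).
\]
\end{lemma}

\begin{pf}
Fix $0<t_1<t_2<T$ with $t_2-t_1\le\eta$. We choose an interval $I$ and continuous monotone functions $\zeta,B\colon\R\to[0,1]$. The function $\zeta$ passes affinely between $0$ and $1$ on $[t_1,t_2]$, and $B$ does so on $I$.
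\begin{itemize}
\item If $v=w-u^T$, then $\zeta$ decreases, $B$ increases, and $I=[t_2+k+\eta,\,t_2+k+2\eta]$.
\item If $v=u^T-w$, then $\zeta$ increases, $B$ decreases, and $I=[t_1-k-2\eta,\,t_1-k-\eta]$.
\end{itemize}
In both cases $\zeta(u^T)B(w)$ and $\zeta(u^T)B'(w)$ vanish outside $A_{k+\eta}$. Also $B(w)=1$ on $A_{k+3\eta}\cap\{t_1<u<t_2\}$.

Test $\Div J=0$ with $\zeta(u^T)B(w)$. The coarea formula and \eqref{window} give
\[
\frac{e^{-T}}{t_2-t_1}\int_{t_1}^{t_2}\alpha(t,k+3\eta)\,dt
\le\frac1\eta\int_{A_{k+\eta}\cap\{w\in I\}}|\nabla w|
\le\frac{C\delta^2}{\eta^2}Y(k).
\]
The claim follows from the Lebesgue differentiation theorem.
\end{pf}

\begin{theorem}\label{compare}
Let $w$ be a $\delta$-flow on a precompact open set $U\subset N$, with $w=u^T$ outside $U$. Then
\[
\|w-u^T\|_{L^\infty(M)}\le C\delta,
\]
where $C=C(M,g,\Omega,T,K)$ is independent of $w$, $U$ and $\delta$.
\end{theorem}

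\begin{pf}
We may assume that $\delta$ is small. We treat $v=w-u^T$ and $v=u^T-w$ together.

\emph{Step 1: preliminary bounds.} Since $a^{1-\sigma}\le a+1$, we have $Y\le2X+3Z$. For small $\delta$, Lemma \ref{energy} therefore gives
\begin{equation}\label{XbyU}
X(l)\le C\int_{A_l}|\nabla u^T|+C\delta^2Z(l),\qquad l\ge0 .
\end{equation}
In particular $X(0)+Y(0)\le C$, by \eqref{TV}. Next apply \eqref{sob} on $K$ to $\min((v-l)_+,\eta)$, and recall that $Z\le|K|$. This gives
\begin{equation}\label{Zbound}
Z(l+\eta)\le C\min\big\{X(l)/\eta,\ (X(l)/\eta)^{1+\gamma}\big\}.
\end{equation}

\emph{Step 2: integration along the level sets.} Fix $k\ge0$ and $\eta>0$, and put $s=\delta/\eta$. Where $\nabla u^T\ne0$, the field $z^T$ is the unit normal of the level set. At such points
\[
|\nabla^\Sigma v|^2=|\nabla w|^2-(z^T\cdot\nabla w)^2\le2|\nabla w|\big(|\nabla w|-z^T\cdot\nabla w\big).
\]
The last factor is $E_1$ or $E_2$. By \eqref{cacc} and the Cauchy--Schwarz inequality,
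\begin{equation}\label{tang}
\int_{A_k}|\nabla u^T|\,|\nabla^\Sigma v|\le CL\,\delta\,Y(k).
\end{equation}
Apply Lemma \ref{MS} to $\varphi=\min((v-k-3\eta)_+,\eta)$, and use Lemma \ref{slice}. For almost every $t\in(0,T)$ we get
\[
\alpha(t,k+4\eta)\le C\big(s^2Y(k)\big)^\gamma\int_{\Sigma_t\cap A_k}\big(\eta^{-1}|\nabla^\Sigma v|+1\big)\,d\cH^{n-1}.
\]
Integrating in $t$ and using \eqref{tang}, we obtain
\begin{equation}\label{gain}
\int_{A_{k+4\eta}}|\nabla u^T|\le Cs^{2\gamma}(1+s)\,Y(k)^{1+\gamma}.
\end{equation}

\emph{Step 3: iteration.} Since $\gamma\le1$, inequality \eqref{Zbound} gives
\[
\delta^2Z(k+4\eta)\le Cs^{1+\gamma}Y(k)^{1+\gamma}\le Cs^{2\gamma}(1+s)\,Y(k)^{1+\gamma}.
\]
By \eqref{XbyU}, the right side of \eqref{gain} therefore also bounds $X(k+4\eta)$.

H\"older's inequality gives $Y\le X+CX^{1-\sigma}+\delta Z$. Together with \eqref{Zbound} and $X\le C$, this yields
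\[
Y(k+5\eta)\le C(1+s)\,X(k+4\eta)^{1-\sigma}.
\]
We have $(1-\sigma)(1+\gamma)=1+\gamma/2$ and $\gamma\le2\gamma(1-\sigma)\le\gamma+1$. Hence
\begin{equation}\label{rec}
Y(k+5\eta)\le Cs^\gamma(1+s)^3\,Y(k)^{1+\gamma/2}.
\end{equation}

First take $k=0$ and $\eta=R\delta$ with $R\ge1$. For $k_0=5R\delta$ this gives $Y(k_0)\le CR^{-\gamma}$. Then put $k_{j+1}=k_j+5\cdot2^{-j}\delta$. By \eqref{rec},
\[
Y(k_{j+1})\le C\,16^j\,Y(k_j)^{1+\gamma/2}.
\]
If $R$ is a large constant, then $Y(k_j)\to0$. So $\nabla v=0$ almost everywhere on $\{v>(5R+10)\delta\}$. Since $M$ is connected and $v=0$ on $\Omega$, this set is empty.
\end{pf}

The main results follow by checking Definition \ref{dflow} in each situation.

\begin{theorem}\label{main}
Let $g$ be a smooth metric with flow $u$, and let $T\ge1$. There is $C=C(M,g,\Omega,T)$ such that
\[
\|u^T-\tilde u^T\|_{L^\infty(M)}\le C\,\dd(g,\tilde g)^{1/2}
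\]
for every smooth metric $\tilde g$ with flow $\tilde u$. If $g\in\cG$, the same holds for every $\tilde g\in\cG$ and its $BV$ flow.
\end{theorem}

\begin{pf}
The left side is at most $T$, so we may assume that $\dd(g,\tilde g)$ is small. For smooth $\tilde g$, apply Lemma \ref{change} and Theorem \ref{compare} on the set \eqref{U}, with $K=\emptyset$. For continuous $\tilde g$, approximate and use Theorem \ref{C0}.
\end{pf}

The exponent is already attained near the flow of round circles. The example is a corrugation in the spirit of Nash \cite{Na}, performed at the parabolic scale.

\begin{theorem}\label{sharp}
Let $M=\R^2\times\mathbb T^{n-2}$ with the flat metric $g$, and let $\Omega=B_1\times\mathbb T^{n-2}$. There are a compact set $Q$, constants $c,C>0$, and a sequence $\delta\to0$ with the following property. For each $\delta$ there is a smooth metric $\tilde g$, equal to $g$ outside $Q$, whose flow $\tilde u$ satisfies
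\[
\dd(g,\tilde g)\le C\delta^2,\qquad \|\tilde u-u\|_{L^1(Q)}\ge c\,\delta .
\]
Hence the exponent $1/2$ cannot be increased in Theorem \ref{main} or in Theorem \ref{Lq}.
\end{theorem}

\begin{pf}
By taking products it suffices to treat $n=2$. Let $t=\log|x|$ and let $\xi$ be the polar angle. Then $g=e^{2t}(dt^2+d\xi^2)$, and $u=t$ in $N$. In this proof $\nabla$ is the flat gradient in $(t,\xi)$.

Choose $\beta\in C_c^\infty((0,3);[0,1])$ with $\beta=1$ on $[1,2]$. Choose a nonzero $\zeta\in C_c^\infty((1,2))$ with $|\zeta|+|\zeta'|\le1/4$. Put
\[
\Psi(t,\xi)=\int_0^t\beta^2+\zeta(t)\sin\xi .
\]
Then $\Psi_t-\Psi_{\xi\xi}=\beta^2\big(1+(\zeta+\zeta')\sin\xi\big)$ is the square of a smooth function. So there is a smooth function $\rho(t,\xi)$, vanishing where $\beta$ does, with $\sup|\rho|<1$ and
\[
\sqrt{1-\rho^2}=\frac{1+\Psi_{\xi\xi}}{1+\Psi_t}.
\]
The mean of $(1+\rho\cos\theta)^{-1}$ over a period is $(1-\rho^2)^{-1/2}$. Therefore
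\[
P(t,\xi,\theta)=\int_0^\theta\Big(\frac{1+\Psi_{\xi\xi}}{1+\rho\cos\theta'}-1-\Psi_t\Big)\,d\theta'
\]
is $2\pi$-periodic in $\theta$. It also vanishes where $\beta$ does.

Let $1/\delta$ be a large integer, put $\theta=t/\delta^2+\xi/\delta$, and define
\[
\tilde u=t-\delta\Psi_\xi+\delta^2\rho\sin\theta,\qquad \psi=\xi+\delta\Psi+\delta^3P .
\]
Both $\tilde u$ and $d\psi$ are single valued, and
\begin{align*}
\tilde u_t&=1+\rho\cos\theta+O(\delta),&\tilde u_\xi&=\delta(\rho\cos\theta-\Psi_{\xi\xi})+O(\delta^2),\\
\psi_t&=\delta(\Psi_t+P_\theta)+O(\delta^3),&\psi_\xi&=1+\delta\Psi_\xi+O(\delta^2).
\end{align*}
It follows that $\tilde u_t\ge c>0$ and $e^{\tilde u-t}|\nabla\psi|=1+O(\delta^2)$. By the choice of $P$,
\[
\nabla\tilde u\cdot\nabla\psi=\delta\big[(1+\rho\cos\theta)(1+\Psi_t+P_\theta)-(1+\Psi_{\xi\xi})\big]+O(\delta^2)=O(\delta^2).
\]
Thus the forms $d\tilde u/|\nabla\tilde u|$ and $e^{\tilde u-t}d\psi$ are orthonormal for $dt^2+d\xi^2$, up to $O(\delta^2)$. The metric
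\[
\tilde g=f^2\,d\tilde u^2+e^{2\tilde u}\,d\psi^2,\qquad f=e^t/|\nabla\tilde u|,
\]
therefore satisfies $\dd(g,\tilde g)\le C\delta^2$. It equals $g$ when $t$ is outside the support of $\beta$, and we extend it by $g$ to $\Omega$.

In the local coordinates $(\tilde u,\psi)$, the $\tilde g$-unit normal of the level sets of $\tilde u$ is $f^{-1}\partial_{\tilde u}$. Its divergence is $f^{-1}=|d\tilde u|_{\tilde g}$. Hence \eqref{exact} holds for $\tilde g$, and integration by parts gives \eqref{weak}. So $\tilde u$, extended by zero to $\Omega$, is the flow of $\tilde g$. Finally,
\[
\tilde u-u=-\delta\,\zeta(t)\cos\xi+O(\delta^2),
\]
which gives the lower bound on $Q=\{0\le t\le3\}$.
\end{pf}

Our last result gives rates for the two approximations of the introduction. Call a family of functions \emph{uniformly proper} if, for every $T$, their sublevel sets at height $T$ eventually lie in one compact set.

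\begin{theorem}\label{rates}
Let $g$ be a smooth metric with flow $u$, and let $Q\subset M$ be compact.
\begin{itemize}
\item[(i)] Let $w_p\ge0$ be locally Lipschitz weak solutions of \eqref{pLap} that vanish on $\overline\Omega$. Suppose that, as $p\downarrow1$, they are uniformly proper and their gradients are uniformly bounded on compact sets. Then, for $p$ close to $1$,
\[
\|w_p-u\|_{L^\infty(Q)}\le C(p-1)^{1/2}.
\]
\item[(ii)] Let $D_\kappa$ be open sets that exhaust $M$ as $\kappa\downarrow0$. Let $u_\kappa\ge-1$ be locally Lipschitz on $D_\kappa$, vanish on $\overline\Omega$, and solve \eqref{reg} in $D_\kappa\cap N$. If the $u_\kappa$ are uniformly proper, then, for small $\kappa$,
\[
\|u_\kappa-u\|_{L^\infty(Q)}\le C\kappa^{1/3}.
\]
\end{itemize}
\end{theorem}

\begin{pf}
Let $T=1+\max_Qu$, and write $\hat u$ for $w_p$ or $u_\kappa$. Choose a compact set $K$ whose interior contains $\{u\le T\}$ and, eventually, $\{\hat u\le T\}$. Put $w=\min(\hat u,T)$, extended by $T$ outside $K$, and
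\[
U=N\cap\big(\{u<T\}\cup\{\hat u<T\}\big)\subset K .
\]
Then $w=u^T$ outside $U$.

In case (i) take $z=e^{-(w_p-T)_+}|\nabla w_p|^{p-2}\nabla w_p$. Then $\Div z=z\cdot\nabla w=|\nabla w|^p$. Let $L_1\ge1$ bound $|\nabla w_p|$ on $K$. We have $|z|\le L_1^{p-1}\le1+C(p-1)$, and
\[
|a^p-a|\le C(p-1)\,a|\log a|\le C(p-1)\,a^{1-\sigma}\qquad\text{for }0\le a\le L_1 .
\]
So $(w,z)$ is a $\delta$-flow with $\delta^2=C(p-1)$.

In case (ii) put $W=\sqrt{|\nabla u_\kappa|^2+\kappa^2}$ and $z=e^{-(u_\kappa-T)_+}\nabla u_\kappa/W$. Then $|z|\le1$. Almost everywhere on $\{u_\kappa\le T\}$, both $z\cdot\nabla w$ and $\Div z$ differ from $|\nabla w|$ by at most $W-|\nabla u_\kappa|\le\kappa$. On $\{u_\kappa>T\}$ we have $\nabla w=0$ and $0\le\Div z\le\kappa^2/W\le\kappa$. So $(w,z)$ is a $\delta$-flow with $\delta^3=2\kappa$.

In both cases Theorem \ref{compare} gives $|w-u^T|\le C\delta$. Once $C\delta<1$, neither truncation is active on $Q$.
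\end{pf}

\begin{remark}
The hypotheses of (i) and (ii) are a priori bounds proved in \cite{Mo} and in \cite[Section 3]{HI}, respectively. So the rates hold in Theorems \ref{thmMo} and \ref{thmHI} without further assumptions. We do not claim that these two rates are optimal. For the unit ball of $\R^n$ one has $u-w_p=(p-1)\log|x|$ in $N$, so the best exponent in (i) lies between $1/2$ and $1$.
\end{remark}

\end{document}
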